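\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\POPAI}{\mathrm{POPAI}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elliptic characterization of Oka maps]{A short proof of the elliptic \\ characterization of Oka maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusakabe proved that a holomorphic submersion between reduced complex spaces has the parametric Oka property with approximation and interpolation exactly when it is convexly elliptic.
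We give a short proof of this theorem which quotes no Oka principle.
It covers singular spaces and all compact Hausdorff parameter spaces.
Strongly pseudoconvex bumps, critical points and Cartan strings are replaced by an induction on the dimension of a compact convex set.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gromov1989} showed that dominating sprays on a submersion yield an Oka principle for its sections.
In the theory which grew out of his work (see \cite{Forstneric2017}), the conclusion of this principle has become the definition of a class of maps.
We fix some language before recalling it.

Complex spaces are reduced and second countable, and each is given a complete distance function.
A holomorphic submersion $\pi:Y\to S$ is a map which is locally isomorphic to the projection $S'\times(\text{ball})\to S'$, with $S'\subset S$ open.
Let $X$ be a complex space and $P$ a parameter space.
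A map on an open subset of $P\times X$ is called \emph{holomorphic} if it is continuous and is holomorphic in the variable of $X$.
It is holomorphic \emph{near} $K\subset X$ if it is holomorphic on $P\times\Op K$ for some open neighborhood $\Op K$ of $K$.
For a homotopy, time counts as a parameter.
A \emph{lift} of $F:P\times X\to S$ is a continuous map $f:P\times X\to Y$ with $\pi\circ f=F$.
Given a closed subvariety $X'\subset X$ and compact Hausdorff spaces $P_0\subset P$, we always write
\[
\Lambda=(P_0\times X)\cup(P\times X'),
\]
and a map is holomorphic on $\Lambda$ if it is so on both pieces.

\begin{definition}
\label{definition:oka_map}
A holomorphic submersion $\pi:Y\to S$ enjoys $\POPAI$ (the \emph{Parametric Oka Property with Approximation and Interpolation}) if the following is true.
Let $X$ be a Stein space, $X'\subset X$ a closed subvariety, $K\subset X$ a compact $\cO(X)$-convex set, $P_0\subset P$ compact Hausdorff spaces and $F:P\times X\to S$ a holomorphic map.
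Let $f_0$ be a lift of $F$ which is holomorphic on $\Lambda$ and near $K$, and let $\varepsilon>0$.
Then there is a homotopy of lifts $f_t$, $t\in[0,1]$, such that
\begin{enumerate}[(i)]
\item $f_t=f_0$ on $\Lambda$,
\item the homotopy is holomorphic near $K$ and $\dist(f_t,f_0)<\varepsilon$ on $P\times K$, and
\item $f_1$ is holomorphic.
\end{enumerate}
An \emph{Oka map} is a submersion which has this property and is a topological fibration.
\end{definition}

\begin{definition}[{\cite[Definition 1.2]{Kusakabe2021b}}]
\label{definition:cell}
The submersion $\pi$ is \emph{convexly elliptic} if $S$ has an open cover $\{U_\alpha\}$ with the following property.
Let $C$ be a compact convex set in some $\C^n$ and $g:\Op C\to Y$ a holomorphic map with $\pi(g(C))$ inside one $U_\alpha$.
Then there is a holomorphic map $s:\Op C\times\C^N\to Y$ with $s(x,0)=g(x)$ and $\pi(s(x,w))=\pi(g(x))$ such that, for $x\in C$, the map $s(x,\cdot)$ into the fiber of $\pi$ is a submersion at $0$.
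\end{definition}

Our purpose is to give a new proof of the following theorem.

\begin{theorem}[{Kusakabe \cite[Theorem 1.3]{Kusakabe2021b}}]
\label{theorem:characterization}
For a holomorphic submersion, $\POPAI$ is equivalent to convex ellipticity.
Hence the Oka maps are exactly the convexly elliptic submersions which are topological fibrations.
\end{theorem}

The proof in \cite{Kusakabe2021b}, which is the only one known to us, combines an approximation theorem with the proofs of both earlier Oka principles.
From the Gromov type principle it takes the implication from the homotopy approximation property to the Oka principle for sections \cite[Theorem 6.6.6]{Forstneric2017}.
This rests on Cartan strings and complexes of local sections \cite{Forstneric2002,Studer2020}.
From the Forstneri\v{c} type principle it takes the induction over strongly pseudoconvex bumps and critical points \cite[\S 5.7--5.13]{Forstneric2017}.
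These arguments are then carried over from sections to lifts as in \cite{Forstneric2010}.
The recent local criterion for Oka manifolds \cite{An2026} also reaches the parametric property through Forstneri\v{c}'s theorem.

We use none of these results.
Everything follows from one statement, Theorem \ref{theorem:convex}, which says that a lift can be made holomorphic near a compact convex set if nearby lifts on small convex sets are joined by entire curves.
To prove it, we cut a small cap off a minimal counterexample.
The cut has lower dimension, so by induction the solutions on its two sides are holomorphically homotopic along it.
Runge's theorem in one variable and a single gluing then merge them, for all parameters at once.
The theorem is applied three times: in $\C^n$, to extend lifts from submanifolds to convex sets; for a fixed base map, to construct sprays over Stein spaces; and finally to the family $F$.

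Several ideas are borrowed.
An induction on dimension which trades a face for a homotopy parameter occurs, for cubes, in Cartan's account of Grauert's theorem \cite{Cartan1958}, and passing to an ambient space goes back to Oka.
Merging two maps by Runge approximation inside a slab is Kusakabe's idea \cite{Kusakabe2017,Kusakabe2021a}.
So is the use of a spray on a Stein neighborhood of a graph to handle varying base maps \cite[Lemma 4.2]{Kusakabe2021b}.
The subdivision of a homotopy by a partition of unity is the usual one for fibrations \cite{Dold1963}, and the induction over singular loci follows \cite{Forstneric2010a}.
Lemmas \ref{lemma:spray}, \ref{lemma:gluing} and \ref{lemma:extension} are versions of standard tools, and we include their proofs.
What we believe to be new is the minimal counterexample argument, the one-step merging, and the use of interpolation in $\C^n$ in place of Morse theory.

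Section \ref{section:sprays} contains the local tools.
Theorem \ref{theorem:convex} is proved in Section \ref{section:convex} and is used in Section \ref{section:stein} to construct sprays over Stein spaces.
Section \ref{section:lifts} completes the proof of Theorem \ref{theorem:characterization}.

\section{Dominating sprays and gluing}
\label{section:sprays}

Besides Cartan's Theorems A and B and the Oka--Weil theorem on Stein spaces \cite{Grauert1979}, we quote three classical results.
\begin{enumerate}
\item[(N)] A relatively compact Stein open subset of a complex space is biholomorphic to a closed subvariety of some $\C^n$ (Narasimhan \cite{Narasimhan1960}).
\item[(S)] A locally closed Stein subvariety of a complex space has a Stein open neighborhood in which it is closed (Siu \cite{Siu1976}).
\item[(M)] Let $E\to E'$ be a continuous linear surjection of Fr\'echet spaces and $T\to E'$ a continuous map from a paracompact Hausdorff space. Then every continuous lift to $E$ over a closed subset of $T$ extends to a continuous lift over $T$. In particular, the surjection has a continuous right inverse which maps $0$ to $0$ (Michael \cite{Michael1956}; see also \cite[Chapter II, \S 7]{Bessaga1975}).
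\end{enumerate}

Let $\pi:Y\to S$ be a holomorphic submersion, with vertical tangent bundle $T_\pi$.
A \emph{Stein compact} is a compact set with a basis of Stein open neighborhoods.

\begin{definition}
Let $h$ be a holomorphic map from an open subset of $Q\times X$ to $Y$, where $Q$ is a parameter space.
A \emph{spray} over $h$ is a map $\sigma(q,x,w)$, holomorphic in $(x,w)$ for $w$ in a ball $W\subset\C^N$ about $0$, with $\sigma(q,x,0)=h(q,x)$ and $\pi(\sigma(q,x,w))=\pi(h(q,x))$.
It is \emph{global} if $W=\C^N$.
It is \emph{dominating} if $\partial_w\sigma|_{w=0}:\C^N\to h^*T_\pi$ is onto, and \emph{split} if this map has a holomorphic right inverse.
\end{definition}

Without parameters, a dominating spray over a map from a Stein space is split by Theorem B.

\begin{lemma}
\label{lemma:spray}
Let $Q$ be a compact Hausdorff space, $\Sigma\subset Q\times X$ a compact set and $h$ a holomorphic map from a neighborhood of $\Sigma$ to $Y$.
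\begin{enumerate}
\item If each fiber $\Sigma_q\subset X$ is a Stein compact, there is a split spray over $h$ on a neighborhood of $\Sigma$.
\item For each split spray $\sigma$ over $h$ there is a holomorphic map $\kappa(q,x,w,y)\in\C^N$, defined for $(q,x)$ near $\Sigma$, $w$ near $0$ and $y$ near $h(q,x)$ in the same fiber of $\pi$, such that
\begin{equation}
\label{equation:kappa}
\sigma(q,x,\kappa(q,x,w,y))=y,\qquad \kappa(q,x,w,\sigma(q,x,w))=w.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S), the graph of $h(q,\cdot)$ over $\Sigma_q$ lies in a Stein open set $V\subset X\times Y$.
The same $V$ works for all nearby $q$ because $\Sigma$ is compact.
After shrinking $V$, Theorems A and B give finitely many holomorphic sections $\xi_l$ of $T_\pi$ and $\omega_l$ of $T_\pi^*$ on $V$ with $\sum_l\omega_l(\cdot)\xi_l=\id$.
Choose finitely many such sets $V_i$ and continuous real functions $\chi_i$ on $Q$ with $\sum_i\chi_i^2=1$, such that $V_i$ works for all $q\in\Supp\chi_i$.
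Define $\sigma(q,x,w)$ by applying to $(x,h(q,x))$, in a fixed order, the flows of the fields $\xi_{il}$ for the times $\chi_i(q)w_{il}$.
Its derivative at $w=0$ is $w\mapsto\sum\chi_iw_{il}\xi_{il}$, and $(\chi_i\omega_{il})_{i,l}$ is a right inverse.

(2) Let $J(q,x)$ be the right inverse.
The map $(w,\xi)\mapsto(w,\sigma(q,x,w+J\xi))$, where $\xi\in T_{\pi,h(q,x)}$, has invertible differential at the origin.
The inverse function theorem with parameters gives an inverse $(w,y)\mapsto(w,\xi(q,x,w,y))$, uniformly near $\Sigma$.
Put $\kappa=w+J\xi$.
\end{proof}

Global sprays will enter the proof only through the following notion.

\begin{definition}
A \emph{ruling} along a compact set $\Gamma\subset Y$ is a holomorphic map $E:\mathcal D\times\C\to Y$, where $\mathcal D$ is a neighborhood of $\{(y,y):y\in\Gamma\}$ in $Y\times_SY$, such that $\pi(E(y,y',\zeta))=\pi(y)$ and
\[
E(y,y',0)=y,\qquad E(y,y',1)=y',\qquad E(y,y,\zeta)=y.
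\]
\end{definition}

\begin{lemma}
\label{lemma:ruling}
Suppose that there is a dominating global spray $s$ over $g:V\to Y$, where $V$ is Stein and either
\begin{enumerate}
\item $V$ is open in $Y$ and $g$ is the inclusion, or
\item $V$ is open in $S$ and $g$ is a holomorphic section of $\pi$.
\end{enumerate}
Then there is a ruling along $g(C)$ for each compact set $C\subset V$.
\end{lemma}

\begin{proof}
Take $\kappa$ for $s$ from Lemma \ref{lemma:spray}.
In case (1), put $E=s(y,\zeta\kappa(y,0,y'))$.
In case (2), put $E=s(x,(1-\zeta)\kappa(x,0,y)+\zeta\kappa(x,0,y'))$ with $x=\pi(y)$.
\end{proof}

The next lemma is a form of the usual gluing lemma (cf.\ \cite[\S 5.9]{Forstneric2017}).
As in \cite[\S 2.2]{An2026}, which follows \cite{OpenAI2026}, only the cores of the sprays are glued.
We reduce it to one complex variable, which takes care of singularities and interpolation together.

\begin{lemma}
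\label{lemma:gluing}
Let $X$ be a Stein space, with $X'$, $P_0\subset P$ and $\Lambda$ as in the introduction.
Fix $z\in\cO(X)$, an open set $X_1\Subset X$, a ball $W\subset\C^N$ about $0$, and open sets $A,B,G\subset\C$ with $A,B$ bounded and $A\cap B\Subset G$.
Assume that a smooth function $\chi:\C\to[0,1]$ equals $0$ near $\overline{A\setminus B}$ and $1$ near $\overline{B\setminus A}$.
Then for every $\varepsilon>0$ there is $\eta>0$ with the following property.
If $c:P\times z^{-1}(G)\times W\to\C^N$ is holomorphic, $|c|<\eta$, and $c(p,x,0)=0$ for $(p,x)\in\Lambda$, then there are holomorphic maps
\[
a:P\times(X_1\cap z^{-1}(A))\to W,\qquad b:P\times(X_1\cap z^{-1}(B))\to W
\]
which vanish on $\Lambda$ and satisfy $|a|,|b|<\varepsilon$ and $a=b+c(\cdot,\cdot,b)$ on their common domain.
\end{lemma}

\begin{proof}
We first make $\zeta=z(x)$ an independent variable.
Identify $z^{-1}(G)$ with the graph of $z$, a closed subvariety of $G\times X$.
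By Theorem B, restriction to the graph maps $\cO(G\times X\times W)$ onto $\cO(z^{-1}(G)\times W)$.
It also maps the functions on $G\times X$ which vanish on $G\times X'$ onto the functions on $z^{-1}(G)$ which vanish on $X'$.
Let $R_1$ and $R_0$ be right inverses of these two maps as in (M), and put
\[
\tilde c(p,\zeta,x,w)=R_0[c(p,\cdot,0)](\zeta,x)+R_1[c(p,\cdot,\cdot)](\zeta,x,w)-R_1[c(p,\cdot,\cdot)](\zeta,x,0).
\]
Then $\tilde c$ is holomorphic, equals $c$ for $\zeta=z(x)$, and vanishes when $w=0$ and $(p,x)\in\Lambda$.
It tends to $0$ uniformly on compact sets as $\eta\to0$.

Let $H$ be the Banach space of bounded holomorphic maps $u:P\times(A\cap B)\times X_1\to\C^N$ which vanish for $(p,x)\in\Lambda$.
For $u\in H$, let $v$ be the convolution in $\zeta$ of $1/(\pi\zeta)$ with $u\,\partial\chi/\partial\bar\zeta$, extended by zero.
Then
\[
\mathcal Au=\chi u-v\quad(\zeta\in A),\qquad\mathcal Bu=(\chi-1)u-v\quad(\zeta\in B)
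\]
are holomorphic and vanish for $(p,x)\in\Lambda$.
They satisfy $\mathcal Au-\mathcal Bu=u$ and are bounded by $\mu\|u\|$ for a constant $\mu$.
Fix $r>0$ such that $\mu r$ is less than $\varepsilon$ and less than half the radius of $W$.
For small $\eta$, the Cauchy estimates show that $u\mapsto\tilde c(\cdot,\cdot,\cdot,\mathcal Bu)$ is a contraction of the closed ball of radius $r$ in $H$.
If $u$ is its fixed point, take for $a$ and $b$ the restrictions of $\mathcal Au$ and $\mathcal Bu$ to $\zeta=z(x)$.
\end{proof}

\section{Oka principle on convex sets}
\label{section:convex}

In this section $\pi:Y\to S$ is an arbitrary holomorphic submersion, $X'\subset X$ are closed subvarieties of an open set $\Omega\subset\C^n$, $P_0\subset P$ are compact Hausdorff spaces, and $F:P\times X\to S$ is holomorphic.
For $M\subset\Omega$, ``near $M$'' means near $X\cap M$.
If $M$ is compact and convex, then $X\cap M$ is a Stein compact.

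A homotopy $f_t$ which is defined only near a compact set, and starts at a lift defined everywhere, extends to $P\times X$ if we replace $t$ by $t$ times a cutoff function of $x$.
We use this without comment.

\begin{definition}
\label{definition:ruled}
We say that $F$ is \emph{ruled} at $e\in\Omega$ if $e$ has a neighborhood $N_e\subset\Omega$ with the following property.
Whenever $C\subset N_e$ is compact and convex, $p\in P$, and $g:X\to Y$ is a lift of $F(p,\cdot)$ which is holomorphic near $C$, there is a ruling along $g(X\cap C)$.
\end{definition}

This holds trivially if $e\notin X$.
The main result of the section is the following.

\begin{theorem}
\label{theorem:convex}
Let $K\subset L\subset\Omega$ be compact convex sets, possibly empty, such that $F$ is ruled at each point of $L\setminus K$.
Let $f$ be a lift of $F$ which is holomorphic near $K$ and whose restriction to $\Lambda$ is holomorphic near $L$.
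Then for each $\varepsilon>0$ there is a homotopy of lifts $f_t$ with $f_0=f$ such that
\begin{enumerate}[(a)]
\item $f_t=f$ on $\Lambda$,
\item the homotopy is holomorphic near $K$ and $\dist(f_t,f)<\varepsilon$ on $P\times(X\cap K)$, and
\item $f_1$ is holomorphic near $L$.
\end{enumerate}
\end{theorem}

\subsection{Cutting off a cap: Reduction of Theorem \ref{theorem:convex}}

We need to solve the problem near one point, and to merge solutions across a hyperplane.

\begin{lemma}
\label{lemma:point}
Let $f$ be a lift whose restriction to $\Lambda$ is holomorphic near $e\in\Omega$.
Then $f$ is homotopic, through lifts equal to $f$ on $\Lambda$, to a lift which is holomorphic near $e$.
\end{lemma}

\begin{proof}
We may assume that $e\in X$, and we add $e$ to $X'$.
Choose finitely many continuous functions $\chi_i:P\to[0,1]$ such that the sets $\{\chi_i=1\}$ cover $P$ and each $f(\Supp\chi_i\times\{e\})$ lies in a product chart of $\pi$.
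In the $i$-th chart write $f=(F,a)$ on $\Supp\chi_i\times U$, where $U\subset X$ is a small Stein neighborhood of $e$.
Apply (M) to the surjection $\cO(U)\to\cO(U\cap X')$.
It gives a holomorphic map $b$ on $\Supp\chi_i\times U$ which equals $a$ on $\Lambda$.
Since $b(p,e)=a(p,e)$, the homotopy $a+t\chi_i(p)(b-a)$ stays in the chart near $e$.
It is constant on $\Lambda$.
It makes $f(p,\cdot)$ holomorphic near $e$ where $\chi_i(p)=1$, and keeps it so where it already was.
Carry this out for each $i$ in turn.
\end{proof}

\begin{proposition}
\label{proposition:merging}
Let $M\subset\Omega$ be compact and convex, let $z$ be a complex affine function on $\C^n$, and put
\[
M^-=M\cap\{\re z\le0\},\qquad M^+=M\cap\{\re z\ge0\},\qquad C=M^-\cap M^+.
\]
Let $h_t$ be a homotopy of lifts which is constant on $\Lambda$ and holomorphic near $C$, with $h_0$ holomorphic near $M^-$ and $h_1$ holomorphic near $M^+$.
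Assume that there is a ruling along $h_t(\{p\}\times(X\cap C))$ for each $(p,t)$.
Then $h_0$ can be deformed to a lift holomorphic near $M$, by a homotopy of lifts which is constant on $\Lambda$, holomorphic near $M^-$, and as close to $h_0$ as we wish on $P\times(X\cap M^-)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:convex}, assuming Proposition \ref{proposition:merging}]
We use induction on the real dimension of $L$, for all $P_0\subset P$, $F$, $K$ and $f$ simultaneously.
There is nothing to prove for $L=\emptyset$.

Fix the data and $\varepsilon$.
Call a compact convex set $M$ with $K\subset M\subset L$ \emph{good} if the conclusion holds with $M$ in place of $L$ in (c), and \emph{bad} otherwise.
The set $K$ is good.
If the intersection of a chain of such sets is good, then some member of the chain is good, because it lies in the neighborhood provided by (c).
Suppose that $L$ is bad.
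By Zorn's lemma there is a minimal bad set $M$, and $M\neq K$.

Take a closed ball which contains $K$ but not $M$.
Let $o$ be its center and $e$ a point of $M$ farthest from $o$.
Then $e\notin K$, and $2\re\langle x-e,e-o\rangle\le-|x-e|^2$ for $x\in M$.
By Lemma \ref{lemma:point}, $f$ is homotopic relative to $\Lambda$ to a lift $f^+$ which is holomorphic near $e$.
Put $z(x)=\langle x-e,e-o\rangle+\eta$ with $\eta>0$, and define $M^\pm$ and $C$ as in Proposition \ref{proposition:merging}.
The cap $M^+$ lies within distance $\sqrt{2\eta}$ of $e$.
So for small $\eta$ it is contained in $N_e\setminus K$, and $f^+$ is holomorphic near $M^+$.

Since $K\subset M^-$ and $e\notin M^-$, the set $M^-$ is good.
Let $f^-$ be the end of the corresponding homotopy.
Going from $f^-$ back to $f$ and then to $f^+$, we get a homotopy of lifts which is constant on $\Lambda$ and whose ends are holomorphic near $C$.
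Regard it as one lift with the parameter spaces
\[
(P_0\times[0,1])\cup(P\times\{0,1\})\subset P\times[0,1].
\]
We have $\dim C<\dim M\le\dim L$ because $\re z(e)\neq0$, and $F$ is ruled at all points of $C$.
The induction hypothesis for the pair $\emptyset\subset C$ therefore yields a homotopy $h_t$ from $f^-$ to $f^+$ which is constant on $\Lambda$ and holomorphic near $C$.
Since $C\subset N_e$, Proposition \ref{proposition:merging} applies to $h_t$.
Appending the resulting homotopy to the one from $f$ to $f^-$ shows that $M$ is good, a contradiction.
\end{proof}

\subsection{Merging across a hyperplane: Proof of Proposition \ref{proposition:merging}}

We break $h_t$ into short steps and join the ends of each step by an entire curve.
These curves are placed on parallel strips next to $C$, and all the seams are glued at once.

\medskip
\noindent\emph{Step 1: a spray over the homotopy.}
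Reparametrize so that $h_t$ is independent of $t$ near $t=0$ and near $t=1$.
Put $Q=P\times[0,1]$ and $h(p,t,x)=h_t(p,x)$.
For a compact convex set $M'$ and $\delta\ge0$, let $\Sigma(M',\delta)$ be the set of $(p,t,x)\in Q\times(X\cap M')$ such that
\[
0\le\re z(x)\le\delta,\quad\text{or}\quad t=0\text{ and }\re z(x)\le\delta,\quad\text{or}\quad t=1\text{ and }\re z(x)\ge0.
\]
The map $h$ is holomorphic on a neighborhood of $\Sigma(M,0)$, whose fibers are Stein compacts.
Take $\sigma$ and $\kappa$ from Lemma \ref{lemma:spray}.

By assumption and compactness, there are finitely many compact sets $Q_i$ whose interiors cover $Q$, and rulings $E_i$, such that $E_i(h(p,t,x),h(p,t',x),\cdot)$ is defined for $(p,t),(p,t')\in Q_i$ and $x\in X\cap C$.
Now fix a convex open set $D$ with $M\subset D\Subset\Omega$, a number $\delta>0$ and a ball $W$, all so small that
\begin{itemize}
\item $\sigma$ is defined on a neighborhood of $\Sigma(\overline D,\delta)\times\overline W$, and \eqref{equation:kappa} holds there for $y$ near $\sigma(q,x,w)$;
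\item $E_i(\sigma(p,t,x,w),\sigma(p,t',x,w),\cdot)$ is defined for $(p,t),(p,t')\in Q_i$, $w\in\overline W$ and $x$ in the slab $T=X\cap\overline D\cap\{0\le\re z\le\delta\}$.
\end{itemize}

\medskip
\noindent\emph{Step 2: a chain of entire curves.}
Choose an integer $l$ and a partition of unity $\rho_1,\ldots,\rho_k$ on $P$ such that each set $\Supp\rho_\mu\times[\nu/l,(\nu+1)/l]$, $0\le\nu<l$, lies in some $Q_i$.
Starting from $0$, add the functions $\rho_1/l,\ldots,\rho_k/l$ one at a time, and go through this list $l$ times.
We obtain continuous functions $0=\tau_0\le\tau_1\le\cdots\le\tau_m=1$ on $P$.
For each $j$ there is $i=i(j)$ such that
\begin{equation}
\label{equation:step}
(p,t)\in Q_i\quad\text{whenever}\quad p\in\Supp(\tau_j-\tau_{j-1})\text{ and }\tau_{j-1}(p)\le t\le\tau_j(p).
\end{equation}
Put $\sigma_j(p,x,w)=\sigma(p,\tau_j(p),x,w)$.
For $x\in T$ and $\zeta\in\C$ put
\begin{equation}
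\label{equation:line}
\ell_j(p,x,w,\zeta)=E_{i(j)}(\sigma_{j-1}(p,x,w),\sigma_j(p,x,w),\zeta),
\end{equation}
to be read as $\sigma_j(p,x,w)$ if $\tau_{j-1}(p)=\tau_j(p)$.
By \eqref{equation:step} and the identity $E_i(y,y,\zeta)=y$, the map $\ell_j$ is well defined and continuous, and it is holomorphic in $(x,w,\zeta)$.
For $(p,x)\in\Lambda$ we have $\ell_j(p,x,0,\zeta)=h_0(p,x)$.

\medskip
\noindent\emph{Step 3: gluing.}
Multiply $z$ by a positive constant so that $\delta=2m+1$.
For $0\le k\le2m$, let
\[
\Pi_k=\{\zeta\in\C:k-\tfrac13<\re\zeta<k+\tfrac43\},
\]
where the lower bound is dropped for $k=0$ and the upper bound for $k=2m$.
Strips of the same parity are disjoint.
The overlap of the even strips with the odd ones is $G=\bigcup_{k=1}^{2m}\{|\re\zeta-k|<\frac13\}$.
Let $A$ and $B$ be the unions of the even and of the odd strips, formed with $\frac14,\frac54$ in place of $\frac13,\frac43$ and intersected with a disc $\Delta\supset z(\overline D)$.
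These sets admit a function $\chi$ as in Lemma \ref{lemma:gluing}.
Fix an open set $X_1$ with $X\cap M\subset X_1\Subset X\cap D$.

Let $\theta$ be a continuous function on the union of the odd strips which equals $0$ on $\Pi_{2j-1}\cap\Pi_{2j-2}$ and $1$ on $\Pi_{2j-1}\cap\Pi_{2j}$.
By Runge's theorem there is a function $\varphi$, polynomial on each odd strip, which is as close to $\theta$ as we wish on $G\cap\Delta$.
For $x\in X\cap D$ and $s\in[0,1]$ define
\begin{align*}
\alpha(p,x,w)&=\sigma_j(p,x,w)&&\text{if }z(x)\in\Pi_{2j},\\
\beta_s(p,x,w)&=\ell_j\bigl(p,x,w,((1-s)\theta+s\varphi)(z(x))\bigr)&&\text{if }z(x)\in\Pi_{2j-1}.
\end{align*}
The maps $\alpha$ and $\beta_1$ are holomorphic.
Over $G$ we have $\beta_0=\alpha$, and $\beta_s$ is uniformly close to $\alpha$.
Hence we may put
\[
\gamma_s(p,x,w)=\kappa(p,\tau_j(p),x,w,\beta_s(p,x,w))\qquad\text{if }z(x)\in G\cap\Pi_{2j}.
\]
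By \eqref{equation:kappa}, $\alpha(p,x,\gamma_s)=\beta_s$, and $\gamma_s=w$ wherever $\beta_s=\alpha$.
In particular $\gamma_0=w$, and $\gamma_s(p,x,0)=0$ on $\Lambda$.
Moreover $\gamma_s-w\to0$ uniformly as $\varphi\to\theta$ on $G\cap\Delta$.

All data of Lemma \ref{lemma:gluing} on the Stein space $X\cap D$ were fixed before $\varphi$.
So we can apply it to $c=\gamma_1-w$.
It gives arbitrarily small holomorphic maps $a$ and $b$ which vanish on $\Lambda$ and satisfy $a=\gamma_1(p,x,b)$ over $A\cap B$.

\medskip
\noindent\emph{Step 4: the homotopy.}
Write $\chi$ for $\chi(z(x))$, and define $g_s:P\times X_1\to Y$ by
\[
g_s=
\begin{cases}
\alpha\bigl(p,x,(1-\chi)sa+\chi\gamma_s(p,x,sb)\bigr)&\text{if }z(x)\in A,\\
\beta_s(p,x,sb)&\text{if }z(x)\in B\cap\operatorname{int}\{\chi=1\},
\end{cases}
\]
where $\chi\gamma_s$ means $0$ outside $B$.
The two open sets cover $X_1$, and the formulas agree on their intersection.
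Thus $g_s$ is a homotopy of lifts, equal to $h_0$ on $\Lambda$.
For $s=1$ the formulas read $\alpha(p,x,a)$ and $\beta_1(p,x,b)$, so $g_1$ is holomorphic.
Where $\re z<\frac34$ we have $g_s=\sigma_0(p,x,sa)$, which is holomorphic and close to $h_0$.

It remains to join $h_0$ to $g_0$.
The lift $g_0$ equals $h(p,\tau_j(p),x)$ over $\Pi_{2j}$ and $\ell_j(p,x,0,\theta(z(x)))$ over $\Pi_{2j-1}$.
In these expressions and in \eqref{equation:line}, replace every $\tau_j$ by $\min(\tau_j,s)$ for $s\in[0,1]$.
The two times in \eqref{equation:line} are then either equal or both in $[\tau_{j-1}(p),\tau_j(p)]$.
So by \eqref{equation:step} the result is defined and continuous.
It is a homotopy of lifts from $h_0$ to $g_0$, constant on $\Lambda$ and over $\Pi_0$.
Following it by $g_s$ proves Proposition \ref{proposition:merging}.
\qed

\section{Sprays over Stein spaces}
\label{section:stein}

Throughout this section $\pi:Y\to S$ is convexly elliptic.
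We show that the convex sets in Definition \ref{definition:cell} can be replaced by arbitrary compact subsets of Stein spaces.

\begin{theorem}
\label{theorem:stein}
Let $g:V\to Y$ be a holomorphic map from a Stein space.
Then there is a dominating global spray over $g$ near any compact set $K_0\subset V$.
\end{theorem}

Here the base map $F:X\to S$ has no parameters, and we view its lifts as sections of the pullback $F^*Y\to X$.
We say that $F^*Y$ is ruled at $e$ if Definition \ref{definition:ruled} holds for this submersion and the base map $\id_X$.

\subsection{Smooth points and extension of sections}

The first lemma is the only place where convex ellipticity is used.
The intersection of a submanifold with a convex set can have complicated topology.
We avoid analyzing it by extending the lift to the whole convex set.

\begin{lemma}
\label{lemma:smooth}
Let $X$ be a closed subvariety of an open set $\Omega\subset\C^n$ and $F:X\to S$ a holomorphic map.
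Then $F^*Y$ is ruled at each smooth point $e$ of $X$.
\end{lemma}

\begin{proof}
If $X=\Omega$, choose $N_e$ with $F(N_e)$ inside some $U_\alpha$, and combine Definition \ref{definition:cell} with Lemma \ref{lemma:ruling}(2).

In general, choose an open neighborhood $N_e\subset\Omega$ with a holomorphic retraction $\rho:N_e\to X\cap N_e$ and with $F(X\cap N_e)$ inside some $U_\alpha$.
Let $C\subset N_e$ be compact and convex, and let $g$ be a lift of $F$ which is holomorphic near $C$.
Then $g\circ\rho$ is a lift of $F\circ\rho$ on $N_e$ whose restriction to $X\cap N_e$ is holomorphic near $C$.
By the first case, Theorem \ref{theorem:convex} applies to it with $K=\emptyset$, $L=C$ and interpolation on $X\cap N_e$.
We obtain a lift of $F\circ\rho$ which is holomorphic on a neighborhood of $C$ in $\C^n$ and equals $g$ on $X\cap N_e$.
Definition \ref{definition:cell} gives a dominating global spray over this lift near $C$.
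Restrict the spray to $X$ and apply Lemma \ref{lemma:ruling}(2).
\end{proof}

The next lemma puts a Stein space in the position required by Theorem \ref{theorem:convex}.

\begin{lemma}
\label{lemma:embedding}
Let $X$ be a Stein space, $K\subset L$ compact subsets with $K$ being $\cO(X)$-convex, $X''\subset X$ a closed subvariety, and $U$ an open neighborhood of $K\cup X''$.
Then some open neighborhood $X_0$ of $L$ embeds as a closed subvariety of some $\C^n$ so that, for suitable compact convex sets $\widetilde K\subset\widetilde L\subset\C^n$,
\[
L\subset\widetilde L,\qquad K\cup(X''\cap X_0\cap\widetilde L)\subset\widetilde K,\qquad X_0\cap\widetilde K\subset U.
\]
\end{lemma}

\begin{proof}
Take a Stein neighborhood $X_0\Subset X$ of $L$, a closed embedding $\iota:X_0\to\C^k$ given by (N), and a closed ball $B\supset\iota(L)$.
For $x\notin U$, choose $u_1,u_2\in\cO(X)$ with $u_1|_{X''}=0$, $u_1(x)=2$, $u_2(x)=1$ and $|u_2|<1$ on $K$.
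For large $\nu$, the function $u_1u_2^\nu$ has modulus less than $1$ on $K$.
By compactness, finitely many such functions $\psi_1,\ldots,\psi_l$ satisfy $\max_i|\psi_i|>1$ on $\iota^{-1}(B)\setminus U$.
Embed $X_0$ by $(\iota,\psi_1,\ldots,\psi_l)$.
Let $\widetilde K$ and $\widetilde L$ be the products of $B$ with the closed unit polydisc and with a large closed polydisc.
\end{proof}

The third lemma is a case of \cite[Proposition 4.1]{Forstneric2010a}.
We derive it from (S) by L\'arusson's mapping cylinder construction \cite{Larusson2005}.

\begin{lemma}
\label{lemma:extension}
Let $Z\to X$ be a holomorphic submersion to a Stein space, $X'\subset X$ a closed subvariety, and $U$ an open neighborhood of a compact $\cO(X)$-convex set $K$.
Let $f$ be a section over $U\cup X'$ which is holomorphic on $U$ and on $X'$.
Then $f$ can be approximated uniformly on $K$ by sections which are holomorphic near $K\cup X'$ and equal to $f$ on $X'$.
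\end{lemma}

\begin{proof}
First let $K=\emptyset$.
By (S), $f(X')$ has a Stein neighborhood in $Z$.
A vertical vector field which vanishes on $f(X')$ has a derivative along the fibers there, which is an endomorphism of the vertical tangent bundle over $f(X')$.
Product charts show that locally every holomorphic endomorphism arises in this way.
By Theorem B, there is such a field on the Stein neighborhood whose derivative is the identity.
By the implicit function theorem, its zero set near $f(X')$ is the image of a holomorphic section over a neighborhood of $X'$.

In general, shrink $U$ so that there is a proper holomorphic map $\psi:U\to\C^m$.
The union of its graph and $X'\times\C^m$ is a closed subvariety of $X\times\C^m$ on which $f\circ\pr_X$ is holomorphic.
By the first case, applied to $Z\times\C^m\to X\times\C^m$, this map extends to a neighborhood as a holomorphic lift $\hat f$ of $\pr_X$.
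By the Oka--Weil theorem, approximate $\psi$ on $K$ by $\tilde\psi\in\cO(X)^m$.
The section $x\mapsto\hat f(x,\tilde\psi(x))$ has the required properties.
\end{proof}

\subsection{Induction over singular loci: Proof of Theorem \ref{theorem:stein}}

Choose a compact $\cO(V)$-convex set $K_1$ with $K_0$ in its interior.
We may replace $V$ by any Stein neighborhood of $K_1$.
In particular we may assume that $\dim V<\infty$, and we use induction on $\dim V$, starting with $V=\emptyset$.
The singular locus $V'$ of $V$ has smaller dimension.
After shrinking $V$, we therefore have
\begin{itemize}
\item a dominating global spray $s':V'\times\C^k\to Y$ over $g|_{V'}$,
\item a split spray $\sigma:V\times W\to Y$ over $g$, with $W\subset\C^N$ and $\kappa$ as in Lemma \ref{lemma:spray}, and
\item functions $\rho_1,\ldots,\rho_l\in\cO(V)$ whose common zero set is $V'$.
\end{itemize}
Shrinking $V$ again, we may assume that $a(v,u)=\kappa(v,0,s'(v,u))$ is defined for $v\in V'$ and $u$ in a small ball.
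Extend $a$ holomorphically to all $v\in V$ by Theorem B.
Subtracting $a(v,0)$, which vanishes on $V'$, we arrange that $a(v,0)=0$.
For small $\omega=(u,w_1,\ldots,w_l)\in\C^d$, where $d=k+lN$, put
\[
f_0(v,\omega)=\sigma\Bigl(v,a(v,u)+\sum_i\rho_i(v)w_i\Bigr).
\]
This is a spray over $g$ which equals $s'(v,u)$ for $v\in V'$.
It is dominating over $V'$ because $s'$ is, and elsewhere because some $\rho_i(v)\neq0$.

Put $X=V\times\C^d$ and $X'=(V\times\{0\})\cup(V'\times\C^d)$, so that $X\setminus X'$ is smooth.
All maps below are lifts of $F=\pi\circ g\circ\pr_V$.
The maps $f_0$ and $s'$ together define a holomorphic map $f_*$ on $X'$.
Let $\Gamma_j=K_1\times\{|\omega|\le r+j\}$, where $r>0$ is so small that $f_0$ is defined near $\Gamma_0$.
We construct lifts $f_j$, holomorphic near $\Gamma_j$ and equal to $f_*$ on $X'$, such that $f_{j+1}$ is as close to $f_j$ on $\Gamma_j$ as we wish.

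Given $f_j$, we may assume by Lemma \ref{lemma:extension} that it is holomorphic near $\Gamma_j\cup X'$.
Let $R=r+j+2$.
Choose a Stein neighborhood $V_1$ of $K_1$ and a continuous function $\varrho:V_1\to(r+j,R]$, equal to $R$ on $V'\cap V_1$, such that $f_j$ is defined on $\{|\omega|\le\varrho(v)\}$.
Composing with the radial retraction onto this set gives a lift on $X_1=V_1\times\{|\omega|<R\}$.
It equals $f_j$ on the open set $U=\{|\omega|<\varrho(v)\}$, which contains $\Gamma_j\cup(X'\cap X_1)$.
Apply Lemma \ref{lemma:embedding} to $\Gamma_j\subset\Gamma_{j+1}\subset X_1$ with $X''=X'\cap X_1$.
The embedded space is smooth at its points in $\widetilde L\setminus\widetilde K$, so $F^*Y$ is ruled there by Lemma \ref{lemma:smooth}.
Theorem \ref{theorem:convex}, with interpolation on $X'$, now gives $f_{j+1}$.

If the approximations are close enough, the $f_j$ converge locally uniformly on $\operatorname{int}K_1\times\C^d$.
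The limit is a global spray over $g$ which is close to $f_0$ on $\Gamma_0$.
By the Cauchy estimates, it is dominating near $K_0$.
\qed

\section{Parametric Oka property: Proof of Theorem \ref{theorem:characterization}}
\label{section:lifts}

Assume that $\pi$ is convexly elliptic, and take data as in Definition \ref{definition:oka_map}.
We identify lifts with their graphs.
This replaces $\pi$ by $\hat\pi=\id_X\times\pi$ and $F$ by $\hat F=(\pr_X,F)$.

Let $C\subset X$ be a Stein compact and $g:\Op C\to Y$ any holomorphic map.
By (S), the graph of $g|_C$ lies in a Stein open set $V\subset X\times Y$.
After shrinking $V$, Theorem \ref{theorem:stein} gives a dominating global $\pi$-spray $s$ over $\pr_Y:V\to Y$.
Then $(x,y,w)\mapsto(x,s(x,y,w))$ is a dominating global $\hat\pi$-spray over the inclusion of $V$.
By Lemma \ref{lemma:ruling}(1), $\hat\pi$ has a ruling along the graph of $g|_C$.
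Consequently, whenever an open subset of $X$ is embedded as a closed subvariety of $\C^n$, the map $\hat F$ is ruled at every point.

Exhaust $X$ by compact $\cO(X)$-convex sets $K_1\subset K_2\subset\cdots$, each in the interior of the next, where $K_1$ is a neighborhood of $K$ near which $f_0$ is holomorphic.
By Lemma \ref{lemma:embedding} with $X''=\emptyset$ and Theorem \ref{theorem:convex}, a lift which is holomorphic on $\Lambda$ and near $K_j$ can be deformed to one which is holomorphic near $K_{j+1}$.
The homotopy is constant on $\Lambda$, is holomorphic near $K_j$, and moves the lift by less than $2^{-j}\varepsilon$ on $P\times K_j$.
Starting from $f_0$, run the $j$-th of these homotopies during the time interval $[1-\frac1j,1-\frac1{j+1}]$.
As $t\to1$, the lifts $f_t$ converge uniformly on compact subsets of $P\times X$ to a holomorphic lift $f_1$.
The whole homotopy is holomorphic on the interior of $K_1$ and satisfies (i)--(iii).
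Thus $\pi$ enjoys $\POPAI$.

Conversely, assume $\POPAI$, and let $g$ be holomorphic near a compact convex set $C\subset\C^n$.
Lemma \ref{lemma:spray} gives a dominating spray $\sigma:D\times W\to Y$ over $g$, where $D$ is a convex open neighborhood of $C$.
Take closed balls $W_1\Subset W_2\subset W$ about $0$.
Composing $\sigma$ with the radial retraction $\C^N\to W_2$ gives a lift of $\pi\circ g\circ\pr_D$ on $D\times\C^N$.
Apply $\POPAI$ to this lift with $X'=D\times\{0\}$ and $K=C\times W_1$.
The result is a global spray over $g$, which is dominating along $C$ by the Cauchy estimates.
So $\pi$ is convexly elliptic with respect to the cover $\{S\}$.

The statement about Oka maps now follows from their definition.
\qed

\begin{remark}
The same argument proves the stratified version \cite[Theorem 4.1]{Kusakabe2021b}.
Let $S=S_0\supset\cdots\supset S_m=\emptyset$ be closed subvarieties such that $\pi$ is convexly elliptic over each $S_k\setminus S_{k+1}$.
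Lemma \ref{lemma:smooth} remains true at smooth points near which $F$ maps into one stratum.
In the proof of Theorem \ref{theorem:stein}, add to $V'$ the set $V_\nu\cap(\pi\circ g)^{-1}(S_{k+1})$ for each irreducible component $V_\nu$ of $V$, where $k$ is the largest index with $\pi(g(V_\nu))\subset S_k$.
Then $V'$ is still a nowhere dense subvariety, and the rest of the proof is unchanged.
Hence $\pi$ enjoys $\POPAI$.
\end{remark}

\end{document}
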